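\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\O{\mathcal{O}}
\def\Res{\operatorname{Res}}
\def\Tr{\operatorname{Tr}}
\def\Pic{\operatorname{Pic}}

\begin{document}

\title[Gorenstein structures without normality]{Numerically Gorenstein Cohen--Macaulay singularities are equisingular to Gorenstein ones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Popescu-Pampu proved that a normal surface singularity whose canonical bundle is topologically trivial outside the singular point is homeomorphic to a Gorenstein one. We remove the hypothesis of normality. \emph{A reduced Cohen--Macaulay germ whose dualizing sheaf is a topologically trivial line bundle outside the origin is homeomorphic to a Gorenstein germ, by a homeomorphism which preserves the analytic type of every other point.} The $\Q$-Gorenstein analog holds with the optimal index. We also determine \emph{exactly which infinitesimal neighborhoods of the exceptional curve can be preserved}, which is new for normal singularities too. If one accepts new singular points outside the origin, the numerical hypothesis disappears as well: \emph{a surface germ is homeomorphic to a reduced Gorenstein germ if and only if its link is connected}. This last statement fails in every higher dimension.
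\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)$ be a reduced germ of complex space, of pure dimension at least $2$, whose dualizing sheaf restricts to a line bundle $K_U$ on $U=X\setminus 0$. This covers all isolated singularities, but also surfaces with double curves, cuspidal edges, or any other Gorenstein transversal types. The \emph{index} of the germ is the least $r\geq 1$ for which $K_U^r$ is holomorphically trivial. Its \emph{topological index} is the least $r\geq1$ for which $K_U^r$ is topologically trivial. The germ is \emph{Gorenstein} if it is Cohen--Macaulay of index $1$, and \emph{numerically Gorenstein} if its topological index is $1$.

For normal surface singularities, Laufer \cite{L77} showed that the topology forces the Gorenstein property only in the Kleinian and minimally elliptic cases. Popescu-Pampu \cite[Theorems 4.1 and 5.4]{PP11} proved that it never forbids it for other than numerical reasons. Namely, a normal surface singularity of topological index $r$ is homeomorphic to one of index $r$, and the reduced exceptional curve may be kept. To our knowledge, this is the strongest existence theorem of this kind in the literature. It suggests three questions. Is normality needed? How much of the analytic structure may be kept? Which topological types do Gorenstein surface germs have, when they are not required to be normal?

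We answer all three. Call a homeomorphism $h:(X,0)\to (X',0)$ \emph{equisingular} if the germs $(X,x)$ and $(X',h(x))$ are analytically isomorphic for all $x\neq 0$. Our main result is the following (Theorem \ref{main}):

\medskip
\emph{Any reduced Cohen--Macaulay singularity of finite topological index $r$ admits an equisingular homeomorphism to a Cohen--Macaulay singularity of index $r$. In particular, if the first one is numerically Gorenstein, the second one is Gorenstein.}
\medskip

If $X$ is a normal surface, then so is $X'$, and one recovers the theorems of \cite{PP11}. In dimension at least $3$, the statement follows from a classical vanishing theorem. The new case is that of surfaces with a curve of singular points, of arbitrary Gorenstein transversal types.

To answer the second question, consider a good resolution $(Y,E)$ of a normal surface singularity. Let $r$ be a common denominator of the discrepancies $k_i$, and set $P=K_Y^r(-r\sum k_iE_i)$. We prove (Theorem \ref{thick}):

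\medskip
\emph{A cycle $W\geq E$, seen as a non-reduced curve, also lies on a resolution with the same weighted dual graph of a singularity of index dividing $r$ if and only if $P$ is trivial on $W-E$.}
\medskip

For $W=E$ the condition is empty, and this is the case treated in \cite{PP11}. The criterion also holds in the presence of an effective boundary divisor, and for non-normal surfaces.

The answer to the third question involves no numerical condition (Theorem \ref{all} and Corollary \ref{char}):

\medskip
\emph{Any reduced Cohen--Macaulay surface singularity admits a bimeromorphic holomorphic homeomorphism onto a reduced Gorenstein one. Therefore, a surface singularity is homeomorphic to a reduced Gorenstein one if and only if its link is connected.}
\medskip

The proof in \cite{PP11} builds a new resolution by plumbing line bundles, and it uses a theorem of Veys \cite{V04} to control the components of discrepancy $-1$. We modify the given resolution instead. The construction rests on three facts:

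$\bullet$ The triviality of $P$ may be tested on a cycle so thin that the relevant 2-forms can be integrated transversally to $E$ without meeting a logarithm. It is then enough to reglue one bidisc on each component of this cycle.

$\bullet$ Along a polar curve, the only continuous invariant of the polar part of a 2-form is a \emph{period}. These periods can be killed, both on the normalization and along the singular curve, except in a logarithmic case governed by the residue theorem.

$\bullet$ Once the periods agree, the normalization can be \emph{pinched} along the conductor in a new way, locally isomorphic to the old one, so that the form descends.

\medskip

Several ingredients come from earlier work. The idea of gluing 2-forms by means of normal forms without moduli is that of \cite{PP11}. Changing the gluing maps of a resolution is a technique of Laufer \cite{L73}, whose deformation theory is also used by Nagy and N\'emethi \cite{NN18}. The cohomological bound inside Lemma \ref{test} belongs to the theory of the cohomological cycle (see Reid \cite{R97} and Konno \cite{Kon08}). The description of non-normal Gorenstein surfaces by Rosenlicht differentials and by subalgebras of half the length is taken from Reid \cite{R94}. For surfaces with reduced conductor, see also van Straten \cite{vS87} and Koll\'ar \cite[Chapter 5]{K13}. For the topology of the normalization, see Michel \cite{Mi20}.

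Section \ref{back} fixes the vocabulary. In Section \ref{surg} we perform the surgery on resolutions. Section \ref{forms} is about normal forms and periods. The main theorem is proved in Section \ref{mainsec}. In Section \ref{exten} we drop the numerical hypothesis and show what fails in higher dimensions.

\section{Background}\label{back}

A \emph{singularity} is a reduced germ $(X,0)$ of complex space, of pure dimension at least $2$. We also write $X$ for a small contractible Stein representative, which we shrink freely. We set $U=X\setminus 0$ and denote by $\omega_X$ the dualizing sheaf. All the homeomorphisms constructed below preserve the complex orientations.

\begin{definition}
Suppose that $\omega_X$ restricts to a line bundle $K_U$ on $U$. The {\bf index} (respectively, the {\bf topological index}) of $(X,0)$ is the least $r\geq1$ such that $K_U^r$ is holomorphically (respectively, topologically) trivial. It is infinite if there is no such $r$.
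\end{definition}

Whenever we speak of one of these indices, it is understood that $\omega_X$ is invertible on $U$.

\begin{definition}
A germ of homeomorphism $h:(X,0)\to(X',0)$ is {\bf equisingular} if $(X,x)$ and $(X',h(x))$ are analytically isomorphic for all $x\neq0$.
\end{definition}

If $X$ is Cohen--Macaulay, then the sections of $\O_X$ and $\omega_X$ over $U$ extend to $X$. Hence $U$ is connected (Hartshorne \cite{H62}), and $X$ is Gorenstein if and only if its index is $1$. Conversely, if $X$ is a surface and $U$ is connected, then its $S_2$-ification is a Cohen--Macaulay germ which maps homeomorphically to $X$, and isomorphically over $U$.

The following classical fact settles our problem in higher dimensions.

\begin{proposition}\label{high}
Let $X$ be Cohen--Macaulay of dimension at least $3$. Then $H^1(U,\Z)=0$, and every topologically trivial line bundle on $U$ is holomorphically trivial.
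\end{proposition}

\noindent{\bf Proof.}
As the depth is at least $3$, one has $H^1(U,\O)=H^1(X,\O)=0$ by Scheja \cite{Sch61}. Every unit on $U$ extends to a unit on $X$, so it is an exponential. Both claims now follow from the exponential sequence.
\hfill $\Box$

\medskip

Let now $X$ be a \emph{normal surface} singularity, and let $\Delta=\sum c_jD_j$ be an effective $\Q$-divisor on it, possibly zero. Tildes will denote strict transforms. A \emph{good resolution} of $(X,\Delta)$ is a resolution $Y\to X$ with non-empty exceptional curve $E=\sum E_i$, such that $E+\sum\tilde D_j$ has simple normal crossings. The \emph{discrepancies} $k_i\in\Q$ are defined by asking that $K_Y+\tilde\Delta-\sum k_iE_i$ have degree $0$ on every component of $E$. Call $r\geq 1$ \emph{admissible} if all $rk_i$ and $rc_j$ are integers. In that case, set
\begin{equation}\label{defP}
 P:=K_Y^r\Big(r\tilde\Delta-r\sum k_iE_i\Big).
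\end{equation}
Near a general point of $E_i=\{y=0\}$, this line bundle is generated by $y^{rk_i}(dx\wedge dy)^r$.

We use the following standard facts.

\smallskip
$\bullet$ The intersection form of $E$ is negative definite, and the meridians of the $E_i$ have finite order in $H_1(U,\Z)$ (Mumford \cite{M61}). Conversely, a connected compact curve with negative definite intersection form on a smooth surface can be contracted to a normal point (Grauert \cite{G62}).

\smallskip
$\bullet$ \emph{Negativity}: if $F\neq0$ is a rational cycle with $F\cdot E_i\leq0$ for all $i$, then all its coefficients are positive. Let $\sigma\neq0$ be a holomorphic section over $U$ of a line bundle on $Y$. It is meromorphic along $E$. If the bundle has degree $0$ on all the $E_i$, negativity shows that $\sigma$ either vanishes along every $E_i$ or trivializes the bundle on $Y$. In particular, $r(K_X+\Delta)$ is Cartier if and only if $P$ is trivial.

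\smallskip
$\bullet$ Laufer's formula \cite{L72}:
\begin{equation}\label{laufer}
 h^1(Y,\O_Y)=\dim H^0(U,K_U)/H^0(Y,K_Y).
\end{equation}

$\bullet$ The surface $Y$ retracts onto $E$, and $H^2(Y,\mathcal F)=0$ for every coherent sheaf $\mathcal F$. Thus one has the exact sequence
\begin{equation}\label{expseq}
 H^1(E,\Z)\to H^1(Y,\O_Y)\stackrel{\exp}{\longrightarrow}\Pic(Y)\to H^2(E,\Z)\to0.
\end{equation}
In particular, $P$ is topologically trivial and lies in the image of $\exp$. For an effective cycle $V$, the map $H^1(E,\Z)\to H^1(|V|,\Z)$ is onto. Comparing (\ref{expseq}) with the exponential sequence of $V$, we get:
\begin{equation}\label{xi}
 P|_V \mbox{ is trivial }\ \Longrightarrow\ P=\exp(\xi)\mbox{ for some $\xi$ with }\xi|_V=0.
\end{equation}

\section{Surgery on resolutions}\label{surg}

We keep the notations $(X,\Delta)$, $Y$, $r$ and $P$. A triviality condition on the zero cycle is considered to be satisfied. Define
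$$Z:=\sum z_iE_i,\qquad z_i:=\max\{0,\lceil -k_i\rceil-1\}.$$
This cycle is thin, in the sense that
\begin{equation}\label{nores}
 k_i+1+n<0\quad\mbox{for all integers $n$ with } 0\leq n<z_i.
\end{equation}
It is nevertheless thick enough for our purpose:

\begin{lemma}\label{test}
If $P|_Z$ is trivial, then $P$ is trivial.
\end{lemma}

\noindent{\bf Proof.}
If $\Delta=0$ and $X$ is Gorenstein, then $P$ is trivial. We exclude this case.

Denote by $k_i^0$ the discrepancies for the zero boundary. By negativity, $k_i<k_i^0$ for all $i$ if $\Delta\neq0$. Let $\eta\neq0$ be a holomorphic 2-form on $U$. Negativity, applied to a power of $\eta$, gives $\mathrm{ord}_{E_i}\eta\geq k_i^0$. All these inequalities are strict unless $\eta$ has no zeros on $U$, which can happen only if $X$ is Gorenstein. In every remaining case we get $\mathrm{ord}_{E_i}\eta>k_i$, and so $\mathrm{ord}_{E_i}\eta\geq -z_i$.

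Therefore $H^0(U,K_U)=H^0(Y,K_Y(Z))$. The quotient in (\ref{laufer}) then embeds in $H^0(Z,\omega_Z)$, which is dual to $H^1(Z,\O_Z)$. Hence the surjection $H^1(Y,\O_Y)\to H^1(Z,\O_Z)$ is bijective, and we conclude by (\ref{xi}).
\hfill $\Box$

\medskip

The next lemma shows that a unit can be absorbed, up to order $z_i$, by a change of the transversal coordinate.

\begin{lemma}\label{absorb}
Let $k=k_i$ and $z=z_i>0$. Let $G\subset\C$ be open, and let $g(x,y)$ be holomorphic near $G\times 0$ and divisible by $y^v$, where $v\geq0$. Then there is a function $w(x,y)$, holomorphic near $G\times0$ and divisible by $y^v$, such that $y':=ye^{w}$ satisfies
$$\frac{(y')^{rk}(dx\wedge dy')^r}{y^{rk}(dx\wedge dy)^r}\equiv e^{g}\pmod{y^z}.$$
\end{lemma}

\noindent{\bf Proof.}
Write $a=k+1$ and $e^{g/r}=\sum b_n(x)y^n$. By (\ref{nores}), we may define
$$u:=\sum_{n<z}\frac{a}{a+n}\,b_n(x)\,y^n.$$
Let $\log u$ be the branch equal to $g/r$ on $y=0$, and set $w:=a^{-1}\log u$. This function is divisible by $y^v$. Differentiating $(y')^a=y^au$ with respect to $y$ gives
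$$(y')^k\,dx\wedge dy'=y^k\Big(\sum_{n<z}b_ny^n\Big)dx\wedge dy.$$
It remains to take $r$-th powers.
\hfill $\Box$

\begin{theorem}\label{thick}
Let $X$ be a normal surface singularity, $\Delta$ an effective $\Q$-divisor on it, $Y$ a good resolution of $(X,\Delta)$ and $r$ an admissible integer. For a cycle $W\geq E$, the following are equivalent:
\begin{enumerate}
\item $P|_{W-E}$ is trivial.
\item There is a pair $(X',\Delta'=\sum c_jD_j')$ such that $r(K_{X'}+\Delta')$ is Cartier, with a good resolution $Y'$ having the same weighted dual graph, and an analytic isomorphism $W\to W'$ which sends $E_i$ to $E_i'$ and $W\cap\tilde D_j$ to $W'\cap\tilde D_j'$.
\end{enumerate}
When they hold, one may choose $Y'$ so that there is a diffeomorphism of germs $(Y,E)\to(Y',E')$ which sends each $\tilde D_j$ to $\tilde D_j'$ and is biholomorphic in its neighborhood. In particular, $(X,\Delta)$ and $(X',\Delta')$ are homeomorphic.
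\end{theorem}

\noindent{\bf Proof.}
(2) $\Rightarrow$ (1). The space $W$ determines its dualizing sheaf $K_Y(W)|_W$. It also determines the ideal of $E_i$ in $\O_W$, which is $\O_Y(-E_i)|_{W-E_i}$. The Cartier divisor $W\cap\tilde D_j$ determines $\O_Y(\tilde D_j)|_W$. Hence the isomorphism identifies $P|_{W-E}$ with $P'|_{W'-E'}$, which is trivial.

(1) $\Rightarrow$ (2). Set $V=\sum v_iE_i:=\min\{W-E,Z\}$, and let $T$ be the set of indices such that $v_i<z_i$. For $i\in T$, the coefficient of $E_i$ in $W$ is $v_i+1$. For each such $i$, choose a point $p_i\in E_i$ lying on no other component of $E+\sum\tilde D_j$. Choose disjoint coordinate bidiscs centered at these points, with $E_i=\{y=0\}$ and $|x|<1$, which meet no other component. Let $N_i$ be the part of $Z$ inside the $i$-th bidisc, and let $N_0:=Z\setminus\{p_i\mid i\in T\}$.

\smallskip
$\bullet$ \emph{We concentrate the obstruction near the points $p_i$.} By (\ref{xi}), we have $P=\exp(\xi)$, where $\xi|_Z$ comes from $H^1(Z,\mathcal J)$ and $\mathcal J:=\O_Y(-V)/\O_Y(-Z)$. The support of $\mathcal J$ is $\bigcup_{i\in T}E_i$. Its intersections with $N_0$ and with the $N_i$ have no compact irreducible component, so they are Stein. By the Mayer--Vietoris sequence, $\xi|_Z$ is represented by sections $g_i\in\mathcal J(N_i\setminus p_i)$. Thus $P|_Z$ has trivializations $\sigma_0$ on $N_0$ and $\sigma_i$ on $N_i$, with
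$$\sigma_0=e^{g_i}\sigma_i\quad\mbox{on } N_i\setminus p_i.$$
A first application of Lemma \ref{absorb}, over the whole disc, lets us choose $y$ so that $\sigma_i$ is the restriction of $y^{rk_i}(dx\wedge dy)^r$. We regard $g_i$ as a polynomial in $y$, divisible by $y^{v_i}$, whose coefficients are holomorphic on the punctured disc. A second application of the lemma, over the punctured disc, gives $y'=ye^{w_i}$ such that
\begin{equation}\label{newy}
 \sigma_0=(y')^{rk_i}(dx\wedge dy')^r\big|_Z,\qquad y'\equiv y\pmod{y^{v_i+1}}.
\end{equation}

$\bullet$ \emph{We reglue the bidiscs.} Shrink $Y$ so that the part $\{|x|\leq1/3\}$ of each bidisc is closed in $Y$, and remove these parts. In their place, glue bidiscs $\{|x|<2/3,\ |y'|<\varepsilon\}$ by the maps $(x,y)\mapsto(x,ye^{w_i})$ over the annuli $1/3<|x|<2/3$. For small $\varepsilon$ the graphs of the gluing maps are closed, so we obtain a Hausdorff smooth surface $Y'$. It contains a copy $E'$ of $E$ and copies $\tilde D_j'$ of the curves $\tilde D_j$. By (\ref{newy}), the gluing maps induce the identity on $W$. Hence $W'\simeq W$.

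Let $\chi(x)$ be a smooth function, equal to $0$ for $|x|\leq1/4$ and to $1$ for $|x|\geq1/3$. The maps $(x,y)\mapsto(x,ye^{\chi w_i})$ on the bidiscs, together with the identity elsewhere, define a diffeomorphism from a neighborhood of $E$ to a neighborhood of $E'$. So the weighted dual graph and the discrepancies are unchanged. By Grauert's theorem, $Y'$ is a good resolution of a pair $(X',\Delta')$.

By (\ref{newy}), the section $\sigma_0$ extends over the new bidiscs as a trivialization of $P'|_{Z'}$. Lemma \ref{test}, applied to $Y'$, shows that $P'$ is trivial.
\hfill $\Box$

\begin{corollary}\label{pairs}
The conclusions of Theorem \ref{thick} hold whenever $H^1(\O_{W-E})=0$. In particular, they always hold for $W=E$, and they hold for $W=2E$ if the link is a rational homology sphere.
\end{corollary}

\noindent{\bf Proof.}
The bundle $P|_{W-E}$ is the exponential of a class in $H^1(\O_{W-E})$. If the link is a rational homology sphere, then $E$ is a tree of rational curves, so $H^1(\O_E)=0$.
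\hfill $\Box$

\begin{remark}
In general $2E$ cannot be kept. Take $\Delta=0$ and $E$ smooth of genus $g\geq2$, with conormal bundle $L$ of degree $2g-2$. The discrepancy is $-2$, and $P|_E=(K_E\otimes L^{-1})^r$. For very general $L$, this bundle is non-trivial for every $r$.
\end{remark}

\section{Meromorphic 2-forms along their polar curves}\label{forms}

Let $\K=\C(\{t\})$ be the field of meromorphic germs in one variable. A \emph{change of coordinates} will mean a pair $t',s'\in\K[[s]]$ such that
$$t'\equiv t\,u(t)\pmod{s},\qquad s'\equiv s\,v(t)\pmod{s^2},$$
where $u,v$ are units of $\C\{t\}$. By Taylor's formula, such a pair defines an automorphism of $\K[[s]]$, and these automorphisms form a group. Only finitely many powers of $s$ will matter, so we may truncate $t'$ and $s'$ at a high order. They then define a biholomorphism between neighborhoods of small \emph{punctured} discs of the axis $\{s=0\}$. This map need not extend to the origin, but its restriction to the axis does.

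Fix integers $r,c\geq1$ and consider forms
$$\Omega=f(t,s)\,s^{-rc}(dt\wedge ds)^r,\qquad f\in\K[[s]],\quad f(t,0)\neq0.$$
The \emph{order} $m$ of $\Omega$ is the order of $f(t,0)$ at $t=0$. It is invariant under changes of coordinates. We write $\Omega\equiv\Omega'$ if $\Omega/\Omega'\in1+s^c\K[[s]]$. An $r$-th root of $\Omega$ has the shape
\begin{equation}\label{root}
 t^{m/r}s^{-c}\sum_{n\geq0}b_n(t)s^n\ dt\wedge ds,
\end{equation}
with $b_n\in\K$ and $b_0$ a unit of $\C\{t\}$.

If $r$ divides $m$, the \emph{period} of $\Omega$ is the residue of $t^{m/r}b_{c-1}\,dt$ at $t=0$. It is defined up to an $r$-th root of unity. It equals $(2\pi i)^{-2}$ times the integral of a truncation of (\ref{root}) over a torus $|t|=\varepsilon$, $|s|=\delta$, with $\delta$ small in terms of $\varepsilon$. So it does not depend on the coordinates. If $r$ does not divide $m$, the period is $0$ by definition.

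We call $\Omega$ \emph{logarithmic} if $c=1$ and $m=-r$. Its period is then non-zero, and we denote by $\lambda(\Omega)$ the $r$-th power of the period.

The case $c=1$ of the next lemma is classical (compare \cite{Kos84}).

\begin{lemma}\label{normal}
\begin{enumerate}
\item If the period of $\Omega$ vanishes, then after a change of coordinates
$$\Omega\equiv t^ms^{-rc}(dt\wedge ds)^r.$$
If $c\geq2$, the change may be chosen so that $t'\equiv t\pmod{s^{c-1}}$.
\item If $\Omega$ is logarithmic, then after a change of coordinates
$$\Omega\equiv\lambda(\Omega)\,(ts)^{-r}(dt\wedge ds)^r.$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Set $\mu=m/r$. In the logarithmic case, take
$$t'=t\exp\int_0^t\Big(\frac{b_0}{b_0(0)}-1\Big)\frac{dt}{t}.$$
Assume from now on that the period vanishes.

$\bullet$ \emph{Suppose that $c=1$.} Then $\mu\neq-1$, and $t^\mu b_0\,dt$ has a primitive $t^{\mu+1}u(t)/(\mu+1)$ with $u$ a unit. Take $t'=t\,u^{1/(\mu+1)}$.

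$\bullet$ \emph{Suppose that $c\geq2$.} We have $t^\mu b_{c-1}\,dt=dF$ with $F\in t^\mu\K$. Substitute $t+\alpha(t)s^{c-1}$ for $t$ in (\ref{root}), where $\alpha\in\K$. This leaves $b_0,\dots,b_{c-2}$ unchanged, and it adds $d(t^\mu b_0\alpha)$ to $t^\mu b_{c-1}\,dt$. With $\alpha=-F/(t^\mu b_0)$, we arrange that $b_{c-1}=0$. Now set
$$u:=\sum_{n\leq c-2}\frac{1-c}{1-c+n}\,b_ns^n,\qquad s':=s\,u^{1/(1-c)}.$$
The root exists in $\K[[s]]$, because $b_0$ is a unit of $\C\{t\}$. We get $(s')^{-c}dt\wedge ds'=s^{-c}\sum_{n\leq c-2}b_ns^n\,dt\wedge ds$, as required.
\hfill $\Box$

\medskip

Let $D=\sum c_jD_j$ be an effective integral divisor on a normal surface singularity $X$, and fix a good resolution of $(X,D)$. The curve $\tilde D_j$ meets one component $E_{i(j)}$ of $E$. At the intersection point, choose coordinates $(t_j,s_j)$ with $E=\{t_j=0\}$ and $\tilde D_j=\{s_j=0\}$. The completed local ring of $X$ at the generic point of $D_j$ is $\K_j[[s_j]]$, where $\K_j=\C(\{t_j\})$. So the previous notions apply along $D_j$, with $c=c_j$. By (\ref{defP}), \emph{a generator of $\O_X(r(K_X+D))$ has order $rk_{i(j)}$ along $D_j$}.

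\begin{definition}
A form is {\bf balanced} along a finite set of polar branches if one of the following holds:

$\bullet$ its periods along all these branches vanish;

$\bullet$ there are one or two branches, the form is logarithmic along each of them, and in the case of two branches the constants $\lambda$ satisfy $\lambda_1=(-1)^r\lambda_2$.
\end{definition}

\begin{proposition}\label{balnorm}
If $r(K_X+D)$ is Cartier, then $\O_X(r(K_X+D))$ has a generator which is balanced along the branches of $D$.
\end{proposition}

\noindent{\bf Proof.}
Let $\Omega$ be a generator. Its $r$-th roots in the line bundle $K_U(D)$ form an unramified covering of $U$. One connected component of this covering extends to a finite Galois morphism $X^\sharp\to X$ of normal germs, with group $G$. Let $D^\sharp$ be the pull-back of $D$, and let $C$ be its support. On $X^\sharp$ we have a generator $\theta$ of $\omega_{X^\sharp}(D^\sharp)$ such that $\theta^r=\Omega$ and $g^*\theta=\chi(g)\theta$, where $\chi:G\to\C^*$ is injective.

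For each branch $B$ of $C$, let $p_B$ be the period of $\theta$ along $B$. Then
\begin{equation}\label{stokes}
 \sum_Bp_B=0,\qquad p_{gB}=\chi(g)\,p_B.
\end{equation}
The first equality is Stokes' theorem, applied to the link of $X^\sharp$ minus a tubular neighborhood of the link of $C$. If $r$ divides the order of $\Omega$ along $D_j$, then the covering splits near $D_j\setminus0$, and the period of $\Omega$ there is one of the $p_B$. So we are done if all the $p_B$ vanish. Assume that they do not.

By Rosenlicht's theorem \cite[Chapter IV]{Se59}, $\omega_C$ contains every form on the normalization of $C$ which has at most simple poles over the origin and whose residues have sum zero. Since $X^\sharp$ is Cohen--Macaulay, the Poincar\'e residue $\omega_{X^\sharp}(C)\to\omega_C$ is onto. So there is $\eta\in\omega_{X^\sharp}(C)$ with periods $p_B$, whose Poincar\'e residue has at most simple poles. Replace $\eta$ by $|G|^{-1}\sum_g\chi(g)^{-1}g^*\eta$. By (\ref{stokes}), both properties are preserved. Now $f:=\eta/\theta$ is holomorphic and $G$-invariant, so $f\in\O_X$.

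$\bullet$ \emph{Suppose that $f(0)=0$.} Then $(1-f)^r\Omega$ is a generator. Its root $\theta-\eta$ has zero periods, so it is balanced.

$\bullet$ \emph{Suppose that $f(0)\neq0$.} Then $\eta$ generates $\omega_{X^\sharp}(D^\sharp)$. Hence $D^\sharp=C$, and the Poincar\'e residue of $\eta$ generates $\omega_C$. It follows that the vector of residues of any section of $\omega_C$ is proportional to $(p_B)$. These vectors fill the hyperplane of vectors with sum zero. So $C$ has exactly two branches, with opposite non-zero periods, and the Poincar\'e residue of $\theta$ has a simple pole on each. By (\ref{stokes}) and the injectivity of $\chi$, both branches have trivial stabilizers. Each therefore maps with degree $1$ to a branch of $D$. Thus $D$ has one or two branches, and $\Omega$ is logarithmic along them. If there are two, then $\lambda_1=(-1)^r\lambda_2$.
\hfill $\Box$

\section{The topology of $\Q$-Gorenstein Cohen--Macaulay singularities}\label{mainsec}

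We first explain how to pinch a normal surface along a curve. Let $X^\nu=\coprod X_\alpha$ be a finite disjoint union of normal surface germs, with algebra of functions $S$. Let $D=\sum c_jD_j$ be an effective integral divisor which meets every $X_\alpha$, and let $I\subset S$ be its ideal. The total ring of fractions of $S/I$ is
$$Q=\prod_jQ_j,\qquad Q_j=\K_j[s_j]/(s_j^{c_j}).$$
Call $\tau\in Q$ a \emph{parameter} if its image in each $\K_j$ is non-zero and of positive order. Taylor's formula then embeds the field $\C(\{\tau\})$ in $Q$.

\begin{lemma}\label{pinch}
Let $R\subset Q$ be a subalgebra which contains $\C(\{\tau\})$ for some parameter $\tau$. Then
$$A:=\{f\in S\mid f\bmod I\in R\}$$
is the algebra of a finite disjoint union $X_R$ of Cohen--Macaulay surface singularities. The map $X^\nu\to X_R$ is the normalization, it is an isomorphism outside $D$, and $R$ is the total ring of fractions of $A/I$.

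Moreover, fix a basis of $R$ over $\C(\{\tau\})$. For small $\tau_0\neq0$, a germ of function on $X^\nu$ along the finite set $D\cap\{\tau=\tau_0\}$ descends to $X_R$ if and only if its restriction to the subspace $D$ is a combination of this basis with coefficients in $\C\{\tau-\tau_0\}$.
\end{lemma}

\noindent{\bf Proof.}
The algebra $S/I$ has finite colength in $\prod_j\C\{t_j,s_j\}/(s_j^{c_j})$. So it contains every element of $Q$ whose coefficients have sufficiently high order in the $t_j$. Since the $s_j$ are nilpotent, the orders of the coefficients of $\tau^N$ tend to infinity with $N$. Hence, for large $N$, the element $\tau^N$ is the class of a function $x\in S$. This function vanishes at the origins, but not identically on any $D_j$.

Choose $y\in I$ such that $(x,y)$ is a system of parameters on each $X_\alpha$. Then $\C\{x,y\}\subset A$, and $S$ is a finite free $\C\{x,y\}$-module. The module $S/A$ is killed by $y$, and it embeds in the $\C(\{x\})$-vector space $Q/R$. So it is free over $\C\{x\}$, and it has projective dimension at most $1$ over $\C\{x,y\}$. Therefore $A$ is a finite free $\C\{x,y\}$-algebra, that is, a product of Cohen--Macaulay analytic algebras. As $I\subset A$ and $R=(A/I)[1/x]$, the first part follows.

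For the second part, view the inclusion $A\subset S$ as a map of free sheaves on the $(x,y)$-plane. Take its stalk at $(\tau_0^N,0)$ and split it according to the values of $\tau$.
\hfill $\Box$

\medskip

Every non-normal Cohen--Macaulay surface singularity $X$ arises in this way. One takes for $D$ the \emph{conductor} divisor of the normalization $\nu:X^\nu\to X$, or any larger divisor, and for $R$ the total ring of fractions of $\O_X/I$. Indeed, $\O_X$ and $A$ are then Cohen--Macaulay and agree in codimension $1$.

Let $\Sigma_l$ be the branches of the image of $D$ in $X_R$. Let $J_l$ be the set of indices $j$ such that $D_j$ lies over $\Sigma_l$, and let $d_j$ be the degree of $D_j\to\Sigma_l$. Then $R=\prod R_l$, where $R_l\subset\prod_{j\in J_l}Q_j$ is an Artinian local ring whose residue field is the function field of $\Sigma_l$.

We recall the description of the dualizing sheaf. Let $\tau\in R_l$ have finite positive order on $\Sigma_l$. Along $D_j$, choose coordinates $(t,s)$ in which $\tau$ is a power of $t$. For a 2-form $\gamma=\sum_{n\geq -c_j}\gamma_n(t)s^n\,dt\wedge ds$, set $\Res_j\gamma:=\gamma_{-1}(t)\,dt$. This is the residue along the level curves of $\tau$. Then \emph{the dualizing module of $X_R$ at the generic point of $\Sigma_l$ consists of the 2-forms $\gamma$ with poles bounded by $D$ such that}
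\begin{equation}\label{rosen}
 \sum_{j\in J_l}\Tr_{D_j/\Sigma_l}\Res_j(f\gamma)=0\quad\mbox{for all } f\in R_l.
\end{equation}
This is Rosenlicht's theorem for the level curves of $\tau$ (see also \cite[Theorem 2.6]{R94}). If $U$ is Gorenstein and $D$ is the conductor, then $\nu^*K_U=K_{U^\nu}(D)$, where $U^\nu=\nu^{-1}(U)$ (see \cite[Proposition 2.3]{R94}).

\medskip

In the next two statements, $X$ is a Cohen--Macaulay surface singularity with $U$ Gorenstein, and $D$ is its conductor. We fix good resolutions of the pairs $(X_\alpha,D)$. We denote by $Y$ their disjoint union and by $k_i$ the discrepancies. For each $l$, choose a trivialization $\gamma_l$ of $K_U$ over the punctured disc $\Sigma_l\setminus0$. For $j\in J_l$, let $n_j$ be the winding number of $\nu^*\gamma_l$ along $D_j\setminus0$, relative to the frame $s_j^{-c_j}dt_j\wedge ds_j$.

The following lemma extends Durfee's criterion \cite{D78} for normal singularities.

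\begin{lemma}\label{durfee}
The bundle $K_U^r$ is topologically trivial if and only if all the $rk_i$ are integers and, for each $l$, there is $e_l\in\Z$ such that
\begin{equation}\label{wind}
 rk_{i(j)}=rn_j+e_ld_j\quad\mbox{for all } j\in J_l.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Suppose that $K_U^r$ is topologically trivial. Then the Chern class of $K_Y^r(r\tilde D)$ vanishes on $Y\setminus E$, so it is an integral combination of the classes of the $E_i$. This means that the $rk_i$ are integers. We may therefore assume this in both directions.

Let $\sigma_0$ be a continuous trivialization of $P$ on $Y$. It trivializes $\nu^*K_U^r$, and its winding number along $D_j\setminus0$ is $rk_{i(j)}$. Every other continuous trivialization of $\nu^*K_U^r$ has the same winding numbers. Indeed, the loop in $D_j\setminus0$ is a meridian of $E_{i(j)}$, so it has finite order in $H_1(U^\nu,\Z)$.

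Let $\tau$ be a coordinate on the normalization of $\Sigma_l$. Over $\Sigma_l\setminus0$, a trivialization of $K_U^r$ is homotopic to some $\tau^{e_l}\gamma_l^r$. The winding number of the latter along $D_j\setminus 0$ is $rn_j+e_ld_j$. This gives (\ref{wind}).

Conversely, assume (\ref{wind}). Then $\nu^*(\tau^{e_l}\gamma_l^r)=e^{g}\sigma_0$ on the punctured branches $D_j\setminus 0$, for a continuous function $g$. Extend $g$ continuously to $U^\nu$. The section $e^g\sigma_0$ is constant on the fibers of $\nu$, so it descends to a trivialization of $K_U^r$.
\hfill $\Box$

\begin{proposition}\label{balsing}
Suppose that $K_U^r$ is topologically trivial. For each $l$, there is a meromorphic section $\beta_l$ which generates $K_U^r$ along $\Sigma_l\setminus0$, has order $rk_{i(j)}$ along $D_j$ for all $j\in J_l$, and is balanced along these branches.
\end{proposition}

\noindent{\bf Proof.}
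We work in the local ring of $X$ at the generic point of $\Sigma_l$. Choose an element $\tau$ which restricts to a coordinate on the normalization of $\Sigma_l$, and a generator $\gamma$ of the dualizing module. By Lemma \ref{durfee}, for any such $\gamma$ there is $e\in\Z$ such that $\beta_l:=\tau^e\gamma^r$ has the required orders. It remains to choose $\gamma$ well.

By (\ref{rosen}), a form $\gamma'$ with at most simple poles belongs to the dualizing module if and only if $\sum_j\Tr\Res_j\gamma'=0$.

$\bullet$ \emph{Suppose that $c_j\geq2$ for some $j\in J_l$.} Choose $\gamma'$ with at most simple poles and with the same residues as $\gamma$ along all the branches over $\Sigma_l$. It belongs to the dualizing module. The function $\gamma'/\gamma$ vanishes along $D_j$, so it lies in the maximal ideal. Replace $\gamma$ by the generator $\gamma-\gamma'$. All the residues of $\gamma$ now vanish, and so do those of $\tau^{e/r}\gamma$. Hence all the periods of $\beta_l$ vanish.

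$\bullet$ \emph{Suppose that $c_j=1$ for all $j\in J_l$.} The residues of the elements of the dualizing module fill the kernel of the trace. This kernel has dimension $\sum d_j-1$ over the function field of $\Sigma_l$, and it is spanned by the non-zero residue of $\gamma$. Therefore $\sum d_j=2$. After multiplying $\gamma$ by a unit, we are in one of two situations. Either there are two branches, with residues $d\tau$ and $-d\tau$, or there is one branch, with $\tau=t^2$ and residue $dt$. Accordingly,
$$\beta_l\equiv(\pm1)^r\tau^es^{-r}(d\tau\wedge ds)^r\qquad\mbox{or}\qquad\beta_l\equiv t^{2e}s^{-r}(dt\wedge ds)^r.$$
In both situations $\beta_l$ is balanced.
\hfill $\Box$

\medskip

We can now prove the result announced in the title.

\begin{theorem}\label{main}
Let $(X,0)$ be a reduced Cohen--Macaulay singularity of dimension at least $2$, Gorenstein outside $0$, with finite topological index $r$. Then it admits an equisingular homeomorphism to a Cohen--Macaulay singularity $(X',0)$ of index $r$. In particular, if $X$ is numerically Gorenstein, then $X'$ is Gorenstein.

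Moreover, suppose that $X$ is a surface, and let $W\geq E$ be a cycle on $Y$. One may choose $X'$ so that its normalization and conductor satisfy condition (2) of Theorem \ref{thick} if and only if $P|_{W-E}$ is trivial. In particular, the exceptional curve $E$ can always be kept.
\end{theorem}

\noindent{\bf Proof.}
In dimension at least $3$, take $X'=X$ and apply Proposition \ref{high}. Let $X$ be a surface. The condition on $W$ is necessary by Theorem \ref{thick}. Fix a cycle $W$ which satisfies it, for instance $W=E$.

\smallskip
$\bullet$ \emph{We modify the normalization.} By Lemma \ref{durfee}, $r$ is admissible for each pair $(X_\alpha,D)$. Theorem \ref{thick} gives pairs $(X_\alpha',D')$ such that $r(K_{X'_\alpha}+D')$ is Cartier, together with a diffeomorphism $Y'\to Y$ which is biholomorphic near the curves $\tilde D_j'$. If $X$ is normal, we are done, since Lemma \ref{durfee} shows that the topological index has not changed.

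Otherwise $D$ meets every $X_\alpha$, because $U$ is connected. We use the same coordinates $(t_j,s_j)$ on $Y$ and $Y'$. By Proposition \ref{balnorm}, choose balanced generators $\Omega_\alpha$ on the $X_\alpha'$. By Proposition \ref{balsing}, choose balanced sections $\beta_l$ along the curves $\Sigma_l$.

\smallskip
$\bullet$ \emph{We match the forms.} Let $D_j\subset X_\alpha$ and $j\in J_l$. The forms $\Omega_\alpha$ along $D_j'$ and $\beta_l$ along $D_j$ have the same polar multiplicity $rc_j$ and the same order $rk_{i(j)}$. Since they are balanced, either both are logarithmic or both have period zero.

Consider the graph whose edges are the logarithmic indices $j$, the edge $j$ joining a vertex $\alpha$ to a vertex $l$. It is bipartite, and its valencies are at most $2$. So it is a disjoint union of chains and of cycles of even length. Label the edges of each component alternately by $1$ and $(-1)^r$. At a vertex of valency $2$, the two constants $\lambda$ of the corresponding form differ by the factor $(-1)^r$. We may therefore multiply each $\Omega_\alpha$ and each $\beta_l$ by a non-zero constant, so that all the constants $\lambda$ are equal to the labels.

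By Lemma \ref{normal}, the two forms now have the same normal form along every branch. Hence there are changes of coordinates $\varphi_j$ such that
\begin{equation}\label{match}
 \varphi_j^*\beta_l\equiv\Omega_\alpha.
\end{equation}
We view $\varphi_j$ as a biholomorphism from a neighborhood of $D_j'\setminus0$ to a neighborhood of $D_j\setminus0$. Together these maps give an isomorphism $\varphi^*:Q\to Q'$.

\smallskip
$\bullet$ \emph{We pinch.} Write $X=X_R$, and let $\tau$ be a parameter with $\C(\{\tau\})\subset R$. The algebra $R':=\varphi^*R$ contains $\C(\{\varphi^*\tau\})$, and $\varphi^*\tau$ is a parameter. Apply Lemma \ref{pinch} to $\coprod X_\alpha'$ and $R'$, and call the result $X'$. It is Cohen--Macaulay. By the last part of that lemma, the maps $\varphi_j$ descend to local analytic isomorphisms from $X'$ to $X$ at all the points of the curves $\Sigma_l'\setminus0$. In particular, the components of $X'$ are attached to each other in the same pattern as those of $X$. Since $U$ is connected, $X'$ is a single germ.

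On $\tilde D_j'$, the map $\varphi_j$ has the form $t\mapsto te^{w(t)}$, with $w$ holomorphic at $0$. Let $\chi(s)$ be a smooth function with small support, equal to $1$ near $0$. The maps $(t,s)\mapsto(te^{\chi(s)w(t)},s)$, extended by the identity, define a diffeomorphism of the germ $(Y',E')$. Composing it with the diffeomorphism $Y'\to Y$, we get one which agrees with $\varphi_j$ on each curve $\tilde D_j'$. It descends to a homeomorphism $X'\to X$. This homeomorphism is equisingular along the curves $\Sigma'_l\setminus 0$ by the previous paragraph. At all other points different from the origin, both surfaces are smooth.

\smallskip
$\bullet$ \emph{We compute the index.} Along $\Sigma_l'\setminus0$, the bundle $K_{U'}^r$ is generated by $\varphi^*\beta_l$. By (\ref{match}), the family $(\Omega_\alpha)$ differs from this generator by a factor in $1+I'$, where $I'$ is the ideal sheaf of $D'$. Such a factor is a unit of $\O_{X'}$. So $(\Omega_\alpha)$ descends to a holomorphic trivialization of $K_{U'}^r$.

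The numbers $k_i$ and $d_j$ are the same for $X$ and $X'$. So are the numbers $n_j$, if we use the trivializations $\varphi^*\gamma_l$, because changes of coordinates preserve orders. By Lemma \ref{durfee}, the topological index of $X'$ is $r$. Hence its index is exactly $r$.
\hfill $\Box$

\begin{remark}
For surfaces, one may replace the hypothesis that $X$ is Cohen--Macaulay by the connectedness of its link, by passing first to the $S_2$-ification.
\end{remark}

\begin{remark}
Changing the normalization is not enough in general. Let $X$ be defined by the algebra of those $f\in\C\{u,v\}$ for which $\partial f/\partial u$ vanishes on the parabola $v=u^2$. Its normalization is smooth, and outside $0$ it has a single cuspidal edge. By Lemma \ref{durfee}, it is numerically Gorenstein. By (\ref{rosen}) with $\tau=v$, a form $g\,du\wedge dv/(u^2-v)^2$ lies in $\omega_X$ only if $u\,\partial g/\partial u=g$ on the parabola. This forces $g(0)=0$, so $X$ is not Gorenstein.
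\end{remark}

\section{Extension to all surface singularities}\label{exten}

We now allow the analytic type to change along curves. No hypothesis on the dualizing sheaf is then needed, and the normalization may be kept.

\begin{theorem}\label{all}
Let $(X,0)$ be a reduced Cohen--Macaulay surface singularity. There are a reduced Gorenstein surface singularity $(X',0)$ and a finite bimeromorphic holomorphic map $X\to X'$ which is a homeomorphism.
\end{theorem}

\noindent{\bf Proof.}
Let $X^\nu=\coprod X_\alpha$ be the normalization and $D$ the conductor.

\smallskip
$\bullet$ \emph{We construct a 2-form with even poles and no zeros.} Let $Y$ be a good resolution of $X_\alpha$. The diagonal of a symmetric matrix over $\Z/2$ lies in the image of that matrix. So there is an integral cycle $F$ such that
$$F\cdot E_i\equiv E_i^2\equiv K_Y\cdot E_i\pmod 2\quad\mbox{for all } i.$$
By (\ref{expseq}), a line bundle whose degrees are all even is a square. Hence $K_Y(-F)$ is a square, and the class of $K_{X_\alpha}$ is divisible by $2$. After adding principal divisors, we find an effective divisor $B=\sum b_jB_j$ on $X^\nu$ which meets every $X_\alpha$ and satisfies
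$$B\geq D,\qquad K_{X^\nu}+2B\sim0.$$
Apply Proposition \ref{balnorm} to $2B$, with $r=1$. No branch is logarithmic, so we get a 2-form $\Omega$ with divisor $-2B$ all of whose periods vanish.

From now on, we use the notations of Section \ref{mainsec} for the divisor $2B$. Thus $Q_j=\K_j[s_j]/(s_j^{2b_j})$ and $X=X_R$, with $R=\prod R_l$. Set $Q_l:=\prod_{j\in J_l}Q_j$, and let $N_l\subset Q_l$ be the ideal $\prod_{j\in J_l} s_j^{b_j}Q_j$. Then $N_l^2=0$. Since $B\geq D$, we also have $N_l\subset R_l$.

\smallskip
$\bullet$ \emph{We choose a parameter for which $\Omega$ has no residues.} Let $x\in\O_X$ vanish at $0$, but not identically on any $B_j$. Along $B_j$, choose coordinates $(t,s)$ in which $x=t^{q_j}$. By Lemma \ref{normal}, $\Omega$ is in normal form in coordinates $(t',s')$ with $t'\equiv t\pmod{s^{2b_j-1}}$. Let $\tau\in Q$ be the parameter with components $(t')^{q_j}$. The residues relative to $\tau$ satisfy
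\begin{equation}\label{nores2}
 \Res_j\Omega=0\quad\mbox{for all } j.
\end{equation}

Since $2b_j-1\geq b_j$, we have $\tau\equiv x$ modulo $N_l$. Hence $R_l$ contains $\C(\{\tau\})$. By Hensel's lemma, this field extends to a coefficient field $L_l\subset R_l$, isomorphic to the function field of $\Sigma_l$. By the uniqueness in Hensel's lemma, the image of $L_l$ in $Q_j$ lies in $\C(\{t'\})$. Therefore the map
$$\rho_l:Q_l\to L_l,\qquad \rho_l(f):=\sum_{j\in J_l}\Tr\frac{\Res_j(f\Omega)}{d\tau},$$
is $L_l$-linear. By (\ref{nores2}), it vanishes on $L_l$. The bilinear form $(f,g)\mapsto\rho_l(fg)$ is non-degenerate, because $\Omega$ has a pole of order exactly $2b_j$ along $B_j$.

\smallskip
$\bullet$ \emph{We pinch along a subalgebra equal to its own orthogonal.} The ideal $N_l$ is isotropic and has half the dimension of $Q_l$. So $N_l^\perp=N_l$. As $1\notin N_l$, the form $\rho_l$ does not vanish identically on $N_l$. Define
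$$R_l':=L_l\oplus(N_l\cap\ker\rho_l)\subset R_l.$$
Since $N_l^2=0$, this is a local subalgebra. It is killed by $\rho_l$, so it is isotropic. It has the same dimension as $N_l$. Hence
\begin{equation}\label{lagr}
 (R_l')^\perp=R_l'.
\end{equation}

Let $X':=X_{R'}$, where $R'=\prod R_l'$. It is Cohen--Macaulay by Lemma \ref{pinch}. Its algebra is contained in $\O_X$, so it is a single germ and we have a finite bimeromorphic map $X\to X'$. This map is an isomorphism outside the curves $\Sigma_l$. The rings $R_l'$ and $R_l$ are local with the same residue field, so the $\Sigma_l$ map with degree $1$ onto distinct branches. The map is therefore bijective, and being finite it is a homeomorphism.

By (\ref{rosen}) and (\ref{lagr}), the dualizing module of $X'$ at the generic point of $\Sigma_l'$ consists of the forms $f\Omega$ such that the class of $f$ lies in $R_l'$. So $\Omega$ generates $\omega_{X'}$ in codimension $1$. As $X'$ is Cohen--Macaulay, it is Gorenstein.
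\hfill $\Box$

\begin{corollary}\label{char}
A surface singularity is homeomorphic to a reduced Gorenstein one if and only if its link is connected.
\end{corollary}

\noindent{\bf Proof.}
A Gorenstein surface singularity is Cohen--Macaulay, so its link is connected. Conversely, if the link is connected, apply Theorem \ref{all} to the $S_2$-ification.
\hfill $\Box$

\begin{remark}
The cone over the rational normal quartic has discrepancy $-1/2$, so it is homeomorphic to no normal Gorenstein singularity. Its subalgebra generated by $u^4,u^2v^2,uv^3,v^4$ defines a homeomorphic complete intersection with one cuspidal edge.
\end{remark}

The next proposition shows that Theorem \ref{main} needs the Cohen--Macaulay hypothesis, and that Theorem \ref{all} is special to surfaces.

\begin{proposition}\label{sharp}
Let $n\geq3$.
\begin{enumerate}
\item There is a numerically Gorenstein normal isolated singularity of dimension $n$ which is homeomorphic to no Cohen--Macaulay singularity.
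\item The normal Cohen--Macaulay singularity $(\C^3/\{\pm1\})\times\C^{n-3}$ is homeomorphic to no reduced Gorenstein singularity.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.}
(1) Contract the $0$-section of a negative line bundle on an abelian variety of dimension $n-1$. Then $K_U$ is trivial and $H^1(U,\Z)\neq0$. We conclude by Proposition \ref{high}.

(2) The smooth locus is homeomorphic to $\mathbb{RP}^5\times\mathbb R^{2n-5}$. Its Stiefel--Whitney class $w_2$ is non-zero, and this class is a topological invariant. Suppose that $X'$ is a homeomorphic reduced Gorenstein germ, and let $M\subset X'$ be the image of the smooth locus.

As $M$ is a topological manifold, it is locally irreducible. So it is homeomorphic to its normalization $M^\nu$. The bundle $K(D)$ is trivial on the smooth part of $M^\nu$, where $D$ is the conductor. All the multiplicities of $D$ are even, because the conductor of a unibranch Gorenstein curve has colength $2\delta$ in the normalization. Hence $w_2$ vanishes on the smooth part of $M^\nu$. The complement of this part has real codimension at least $4$, so restriction to it is injective on $H^2(M,\Z/2)$. Therefore $w_2(M)=0$, a contradiction.
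\hfill $\Box$

\medskip

We end with two questions which our methods do not settle. The first is to decide when the singularity $X'$ of Theorem \ref{all} can be chosen to be a complete intersection. The second concerns normal isolated singularities of dimension at least $3$ which are not Cohen--Macaulay. If the canonical bundle of such a singularity is topologically trivial, is it homeomorphic to one, not necessarily Cohen--Macaulay, whose canonical bundle is holomorphically trivial?

\end{document}
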